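\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{\bf The Least Density of $m$-th Power Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_m$ and $\gamma_m'$ be the least natural and the least logarithmic density which the $m$-th power residues modulo a prime can have in a long interval $[1,x]$. We prove that, as $m\to\infty$,
$$
\gamma_m=\left(\frac{e^{1-\kappa}+o(1)}{m\log m}\right)^m,\quad\mbox{where }\ \kappa e^{\kappa}=\frac1e,
$$
$$
\gamma_m'=e^{-m/e+o(m)}.
$$
This closes, up to a factor $e^{o(m)}$, both gaps left by Granville and Soundararajan in 2001.

The lower bounds hold for all completely additive functions with values in an abelian group of order $m$.
\end{abstract}

\section{Introduction}

Mean values of multiplicative functions are governed by integral equations with delay. This theory was developed by Granville and Soundararajan [2]. One of their applications concerns the constants
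$$
\gamma_m=\liminf_{x\to\infty}\inf_\ell\frac1x\sum_{n\le x,\ n\in R_\ell}1,\qquad
\gamma_m'=\liminf_{x\to\infty}\inf_\ell\frac1{\log x}\sum_{n\le x,\ n\in R_\ell}\frac1n .
$$
Here $\ell$ runs over the primes, and $R_\ell$ is the set of integers congruent to an $m$-th power modulo $\ell$. They found $\gamma_2=0.1715\ldots$ and $\gamma_2'=1/2$.

For $m\ge3$, however, they obtained only the estimates [2, Theorem 2]
\begin{equation}\label{GS}
0<\gamma_m\le\rho(m),\qquad
2^{1-m}\le\gamma_m'\le\min_{\beta\ge0}e^{-\beta}\sum_{k\ge0}\frac{\beta^{km}}{(km)!},
\end{equation}
where $\rho$ is the Dickman function. These determine neither the order of $\log\gamma_m$ nor the exponential rate of $\gamma_m'$. We are not aware of any later improvement.

Here we find both $\log\gamma_m$ and $\log\gamma_m'$ with an error $o(m)$. The upper bound for $\gamma_m'$ in (\ref{GS}) has the correct rate, while the bound $\rho(m)$ is exponentially too large. The exact values for a fixed $m\ge3$ remain unknown.

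The method has a parallel in the oscillation theory of impulsive delay equations. Berezansky and Braverman [1] split off the product of the impulses, make an exponential substitution, and bound the fundamental function from below by means of a characteristic inequality. For a constant coefficient $A$ and delay $\tau$ this inequality is $u\ge Ae^{\tau u}$, and it is solvable if and only if $A\tau\le1/e$.

We use an analogue of this inequality. A prime non-residue acts as an impulse, since it multiplies the residue symbol by a root of unity. As long as a characteristic inequality holds, the other primes supply enough residues. At the first scale where it fails there are so many impulses that their product can be prescribed without changing the size of the integer. Both of our constants come from the borderline $A\tau=1/e$: for $\gamma_m'$ with $A=1/e$, $\tau=1$, and for $\gamma_m$ with $A=e^\kappa$, $\tau=\kappa$.

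Several other ingredients are borrowed. Exponential weights go back to Cram\'er and Rankin. The sharp lower bound for integers built from a given set of primes is due to Hildebrand [3], and sumsets were applied to that problem in [4,5]. The distinction between few and many prime non-residues, and the idea of Lemma 3, are already present in [2].

Section 2 collects definitions and auxiliary facts. Theorem 1 estimates the fundamental function of a differential-difference equation on a finite group, and Theorem 2 applies it to logarithmic density. Theorem 3 is a recursive estimate for natural density, which is solved in Theorem 4. Theorem 5, the main result, adds matching upper bounds for power residues.

\section{Preliminaries}

We consider a group $G$ and a function $f$ satisfying the hypotheses

(a1) $G$ is a finite abelian group, written additively;

(a2) $f:{\mathbb N}\to G$ and $f(ab)=f(a)+f(b)$ for all $a,b$.

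Put $D(x)=x^{-1}\#\{n\le x:f(n)=0\}$ and
$$
\delta(G)=\liminf_{x\to\infty}\inf_fD(x),\qquad
\delta'(G)=\liminf_{x\to\infty}\inf_f\frac1{\log x}\sum_{n\le x,\ f(n)=0}\frac1n .
$$
Throughout, $\kappa=0.27846\ldots$ is the root of $\kappa e^\kappa=1/e$, and
$$
\phi=e^{-\kappa}=e\kappa,\qquad w=\frac{e\phi}{m\log m}.
$$

{\bf Definition.} The {\em label} of $n$ is $f(n)$. A prime is {\em neutral} if its label is zero, and {\em impulsive} otherwise. The {\em mass} of a set $\mathcal Q$ of primes is $\sum_{p\in\mathcal Q}1/p$.
\vspace{2mm}

{\bf Definition.} A {\em string} $s$ is a finite, possibly empty, sequence of primes. Its length is $|s|$, its product is $\bar s$, and its label is $f(\bar s)$.
\vspace{2mm}

We use the prime number theorem in the form
\begin{equation}\label{PNT}
\sum_{p\le t}\frac1p=\log\log t+{\rm const}+o\left(\frac1{\log t}\right).
\end{equation}

The first lemma is a standard consequence of Kneser's theorem.

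\begin{lemma}
Let a set $A$ of $d\ge1$ nonzero elements of $G$ generate a subgroup $H$ of order $h$. Then every element of $H$ is a sum of fewer than $2h/(d+1)$ elements of $A$, repetitions allowed.
\end{lemma}

{\bf Proof.}
Let $A_0=A\cup\{0\}$ and $k=\lceil2h/(d+1)\rceil-1\ge1$. Let $K$ be the stabilizer of the sumset $kA_0$. Kneser's theorem [6] states that $|kA_0|\ge k|A_0+K|-(k-1)|K|$. If $kA_0\ne H$, then $K\ne H$, so $|A_0+K|\ge2|K|$. This gives $|kA_0|\ge(k+1)(d+1)/2\ge h$, a contradiction.

\begin{lemma}
Let $\mathcal Q$ be a nonempty set of primes not exceeding $e^{2\lambda}$, let $\xi$ be real, and put
$$
Z=\sum_{p\in\mathcal Q}p^{\xi-1},\qquad \mu=\frac1Z\sum_{p\in\mathcal Q}p^{\xi-1}\log p .
$$
Then the strings of length $k$ over $\mathcal Q$ with $|\log\bar s-k\mu|\le2\sqrt k\,\lambda$ satisfy
$$
\sum 1/\bar s\ \ge\ \tfrac34Z^k\exp\{-\xi k\mu-2|\xi|\sqrt k\,\lambda\}.
$$
\end{lemma}

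{\bf Proof.}
Choose the entries independently with probabilities $p^{\xi-1}/Z$. The variance of $\log p$ is at most $\lambda^2$, so by Chebyshev's inequality these strings have total probability at least $3/4$. Finally, $1/\bar s=Z^k\bar s^{-\xi}\Pr(s)$.

\begin{lemma}
We have $\gamma_m\ge\delta({\mathbb Z}/m)$ and $\gamma_m'\ge\delta'({\mathbb Z}/m)$.

Conversely, let $G={\mathbb Z}/m$ and let all primes $p\le m$ be neutral. Then for each $x$ there is a prime $\ell$ such that, for $n\le x$, we have $n\in R_\ell$ if and only if $f(n)=0$.
\end{lemma}

{\bf Proof.}
The quotient of $({\mathbb Z}/\ell)^*$ by the $m$-th powers embeds in ${\mathbb Z}/m$. Label each prime $p\ne\ell$ by its image, and label $\ell$ by zero. Then $f(n)=0$ implies $n\in R_\ell$, which proves the inequalities.

For the converse let $\zeta=e^{2\pi i/m}$ and $K={\mathbb Q}(\zeta,\,p^{1/m}:p\le m)$. The primes $p>m$ are unramified in $K$, hence independent in $K^*/K^{*m}$. By Kummer theory the field $K(p^{1/m}:p\le x)$ has an automorphism over $K$ which multiplies each $p^{1/m}$ by $\zeta^{f(p)}$. By Chebotarev's theorem it is the Frobenius element of a prime $\mathfrak l$ above some unramified $\ell>x$. Then $\ell\equiv1\pmod m$ and $n^{(\ell-1)/m}\equiv\zeta^{f(n)}\pmod{\mathfrak l}$ for $n\le x$. Euler's criterion completes the proof.

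\section{Lower Estimates for the Logarithmic Density}

Given numbers $\beta_a\ge0$, $a\in G\setminus\{0\}$, consider the equation
$$
\dot X(t,g)=\sum_a\beta_a\,[X(t,g-a)-X(t,g)],\qquad g\in G .
$$
The value of its fundamental function at $t=1$, $g=0$ is
$$
X=\Pr\Big(\sum_aN_a\,a=0\Big),
$$
where the $N_a$ are independent Poisson variables with means $\beta_a$.

\begin{theorem}
Suppose $|G|=m$ is sufficiently large. Then, uniformly in the $\beta_a$,
$$
X\ge\exp\{-m/e-O(m^{5/6}\log m)\}.
$$
\end{theorem}

{\bf Proof.}
We first normalize the coefficients and dispose of the case of many delays. Then we reduce the problem to one dimension and apply the characteristic inequality.
\vspace{2mm}

{\bf 1) Normalization.}
Only $N_a\bmod m$ matters. If $\beta_a\ge m^3$, the finite Fourier expansion shows that each residue has probability $m^{-1}(1+\vartheta me^{-8m})$ with $|\vartheta|\le1$. So replacing all such $\beta_a$ by $m^3$ changes $X$ by a bounded factor. With probability at least $1/e$, all $N_a$ with $\beta_a<1/m$ vanish. We may therefore assume that $1/m\le\beta_a\le m^3$ on a set $A$ of $d$ elements, and $\beta_a=0$ elsewhere.

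Denote
$$
I(\beta,y)=y\log(y/\beta)-y+\beta=\sup_u\,[uy-\beta(e^u-1)].
$$
Let $a\in A$, $0\le y\le7m^3$ and $1\le R\le m$. If $n\ge0$ is an integer with $|n-y|\le R$, then Stirling's formula gives
\begin{equation}\label{loc}
\Pr(N_a=n)\ge e^{-I(\beta_a,y)}m^{-O(R)}.
\end{equation}

{\bf 2) The case $d>m^{1/6}$.}
With probability at least $1/2$ we have $\sum N_a\le2m^4$. By Lemma 1, such a vector $(N_a)$ can be given sum zero by at most $2m^{5/6}$ unit increments, which depend only on $\sum N_aa$. Each increment multiplies its probability by at least $1/(4m^5)$, and the resulting map is at most $m$-to-one. Hence $X\ge m^{-O(m^{5/6})}$.
\vspace{2mm}

{\bf 3) Reduction to one dimension.}
Let $d\le m^{1/6}$. If $a$ has order at most $\sqrt m$, fix $N_a$ to be the least multiple of this order which is at least $\beta_a$. By (\ref{loc}) all these conditions together cost a factor $m^{-O(m^{2/3})}$. So we may assume that every $a\in A$ has order greater than $\sqrt m$. Put $b=\sum\beta_a$. Since $X\ge e^{-b}$, we may also assume that $b>m/e$.

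Let $a_0$ have the largest $\beta_a$. For each other $a\in A$, two of the elements $ia_0+ja$, $0\le i,j\le\sqrt m$, coincide. This gives a relation
$$
j_aa=i_aa_0,\qquad 1\le j_a\le\sqrt m,\quad 1\le|i_a|\le\sqrt m .
$$
Let $c\in{\mathbb Z}^A$ be a primitive vector with $c_a=c_{a_0}i_a/j_a$. All its coordinates are nonzero. Choose its sign so that
$$
P=\sum_{c_a>0}c_a\beta_a\ \ge\ Q=\sum_{c_a<0}|c_a|\beta_a .
$$
Note that $P+Q\ge b$.

Let $\Lambda=\{n\in{\mathbb Z}^A:\sum n_aa=0\}$. Its index is at most $m$, so $c\cdot\Lambda=q{\mathbb Z}$ with $1\le q\le m$. If $y\in{\mathbb R}^A$ and $c\cdot y\in q{\mathbb Z}$, then some $n\in\Lambda$ satisfies
\begin{equation}\label{round}
0\le n_a-y_a\le\sqrt m\quad(a\ne a_0),\qquad|n_{a_0}-y_{a_0}|\le d\sqrt m .
\end{equation}
Indeed, take $n\in\Lambda$ with $c\cdot n=c\cdot y$. The relations above are vectors of $\Lambda$ orthogonal to $c$, and adding multiples of them makes $0\le n_a-y_a<j_a$. The last inequality then follows from $c\cdot(n-y)=0$.
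\vspace{2mm}

{\bf 4) The characteristic inequality.}
We claim that there is $r\ge Q$ such that
$$
r-Q\in q{\mathbb Z},\qquad r\le P+m,\qquad I(P,r)\le m/e .
$$
If $P\le m/e$, take $r=Q$.

If $P>m/e$, choose $r\in Q+q{\mathbb Z}$ with $v=r-P+m/e\in[0,m]$. If this $r$ is less than $Q$, replace it by $Q$; then $v$ stays in $[0,m]$, because $Q\le P$. The inequality $u>e^{-1}e^u$ has no solution, so for every $u$
$$
ur-P(e^u-1)\le u(r-P)-\frac me(e^u-1-u)=\frac me+uv-me^{u-1}\le\frac me .
$$
This proves the claim.

Put $\theta=r/P$. Since $P>m/(2e)$, we have $\theta<7$. Suppose first that $\theta<3m^{-1/6}$. Then $P\,I(1,\theta)=I(P,r)\le m/e$ and $Q\le\theta P$ give $b\le m/e+O(m^{5/6}\log m)$, and the bound $X\ge e^{-b}$ suffices.

Otherwise put $y_a=\theta\beta_a$ if $c_a>0$, and $y_a=\beta_a$ if $c_a<0$. Then $c\cdot y=r-Q\in q{\mathbb Z}$ and $y_{a_0}\ge3m^{-1/6}b/d\ge d\sqrt m$. Hence the vector $n$ in (\ref{round}) is non-negative. Moreover,
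$$
\sum_aI(\beta_a,y_a)=I(1,\theta)\sum_{c_a>0}\beta_a\le I(P,r)\le m/e .
$$
By (\ref{loc}), the single event $(N_a)=n$ has probability at least $e^{-m/e}m^{-O(m^{2/3})}$. This proves the theorem.

\begin{theorem}
Suppose $|G|=m$ is sufficiently large. Then
$$
\delta'(G)\ge\exp\{-m/e-O(m^{5/6}\log m)\}.
$$
\end{theorem}

{\bf Proof.}
Let $y=x^{1/m}$. Choose an integer $n$ with no prime factor above $y$, with probability $n^{-1}\prod_{p\le y}(1-1/p)$. The exponents of the primes are independent. That of $p$ is distributed as $\sum_kkY_{p,k}$, where the $Y_{p,k}$ are independent Poisson variables with means $1/(kp^k)$. Thus $\Pr(f(n)=0)$ is a number $X$ to which Theorem 1 applies.

For $\sigma=1/\log y$ we have
$$
{\mathbb E}\,n^\sigma=\prod_{p\le y}\Big(1+\frac{p^\sigma-1}{p-p^\sigma}\Big)=O(1),
$$
so $\Pr(n>x)=O(e^{-m})\le X/2$. Consequently
$$
\sum_{n\le x,\ f(n)=0}\frac1n\ \ge\ \frac X2\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\ \ge\ \frac X{2m}\log x .
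$$

\section{Lower Estimates for the Natural Density}

Fix $\eta\in(0,1/200]$ and put $S=\eta^{-2}$, $\epsilon=1/\log m$. Until the end of the proof of Theorem 3 we assume that $m\ge m_0(\eta)$, $2\le|G|\le m$ and $x\ge x_0(m,\eta)$. Constants in $O(\cdot)$ are absolute. The symbol $o(\cdot)$ refers to $m\to\infty$ and is uniform in everything except $\eta$.

In Lemmas 4--6 we also assume

(a3) every prime $p\le\sqrt m$ is neutral.

Let $\lambda_0=\frac14\log m$. For $\mu\ge\lambda_0$ define $\tau=\tau(p)$ by $\log p=\mu(1-\epsilon\tau)$, and let $V_\mu$ be the set of primes with $|\tau|\le S$. By (\ref{PNT}), the measure with atoms $1/(\epsilon p)$ at the points $\tau(p)$ tends to Lebesgue measure on $[-S,S]$, uniformly in $\mu$. Put
$$
\Phi(\mu)=\frac1\epsilon\sum_{p\in V_\mu,\ f(p)=0}\frac{e^{-\tau}}p .
$$
For $\xi=(\log m)/\mu$ we have $p^\xi=me^{-\tau}$. Hence $\Phi(\mu)\ge\phi-\eta$ says that $\sum p^{\xi-1}\ge(\phi-\eta)\epsilon m$, summed over the neutral primes of $V_\mu$. This is our characteristic inequality. By (a3) it holds for $\mu$ near $\lambda_0$.

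Define three scales:
\begin{itemize}
\item $\lambda_1$ is the infimum of those $\mu\ge\lambda_0$ with $\Phi(\mu)<\phi-\eta$;
\item $e^{\lambda_2}$ is the least prime $z$ such that the impulsive primes $p\le z$ have mass at least $32\epsilon$;
\item $\lambda_3=(\log x)/(m+m^{2/3})$.
\end{itemize}
The first two may be infinite. Let $\lambda=\min(\lambda_1,\lambda_2,\lambda_3)$, so that $\lambda>\lambda_0$. The impulsive primes below $e^\lambda$ have mass less than $32\epsilon$. The function $\Phi$ is piecewise continuous with jumps of size $o(1)$. Therefore
\begin{equation}\label{char}
\Phi(\mu)\ge\phi-2\eta\quad(\lambda_0\le\mu\le\lambda),\qquad
\Phi(\lambda)\le\phi-\eta/2\quad\mbox{if }\lambda=\lambda_1 .
\end{equation}

The next two lemmas construct strings without impulses. The first fixes the size of the product precisely. The second fixes it roughly, but with the sharp weight.

\begin{lemma}
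Let $u\ge1$ and $\lambda\le T\le u\lambda$. There is a set of strings of at most $10u+2$ neutral primes from $(e^{\lambda/10},e^\lambda)$ such that
$$
T-3\le\log\bar s\le T,\qquad\sum1/\bar s\ge2^{-10u}/(160\lambda).
$$
\end{lemma}

{\bf Proof.}
The neutral primes in $(e^{\lambda/10},e^{\lambda/5}]$ have mass at least $1/2$. Choose them one after another until the remainder $T'=T-\log(\mbox{product})$ lies in $[\lambda,1.2\lambda]$. This takes at most $10u$ steps, so the strings obtained have $\sum1/\bar s\ge2^{-10u}$.

For integers $n\in[0.3\lambda,0.9\lambda]$ the primes in $(e^{n-1},e^n]$ have mass at least $1/(2\lambda)$, by (\ref{PNT}). Call $n$ good if the neutral ones have mass at least $1/(4\lambda)$. At most $128\epsilon\lambda$ values are not good. Hence there are at least $\lambda/10$ integers $n\in[0.4\lambda,0.6\lambda]$ for which both $n$ and $\lfloor T'\rfloor-n$ are good. Append one neutral prime from each of the two intervals. The pairs appended have total weight at least $1/(160\lambda)$.

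\begin{lemma}
Let $\lambda_0\le\mu\le\lambda$, let $i\ge0$ be an integer and $j\ge0$ a real number, with $i+j\le m$. There is a set of strings of neutral primes from $V_\mu$, of a common length $k$ with $i+k\le2m$, such that
$$
|\log\bar s-j\mu|\le5\sqrt m\,\mu,\qquad
\frac{(\epsilon\phi)^i}{(i+k)!}\sum\frac1{\bar s}\ \ge\ w^{i+j}e^{-O(\eta m)}.
$$
\end{lemma}

{\bf Proof.}
Apply Lemma 2 to the neutral primes of $V_\mu$ with $\xi=(\log m)/\mu$. Then $Z=m\epsilon\Phi(\mu)$, and the mean $\mu'$ satisfies $|\mu'-\mu|\le S\epsilon\mu$. Take $k=\lfloor j\mu/\mu'\rfloor$, so that $k=j+O(S\epsilon m)$. The strings of Lemma 2 have the required size, and by (\ref{char})
$$
\sum1/\bar s\ \ge\ \tfrac34\,(m\epsilon\Phi(\mu))^k\,m^{-j-3\sqrt m}\ \ge\ m^{k-j}(\epsilon\phi)^je^{-O(\eta m)}.
$$
Here we used $|k-j|\log(1/\epsilon)=o(m)$. By Stirling's formula $(i+k)!\le m^{i+k}e^{-(i+j)+o(m)}$. Since $w=e\epsilon\phi/m$, the lemma follows.
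\vspace{2mm}

Now we show that strings of a common size and of arbitrary label allow us to pass to a quotient group.

\begin{lemma}
Let $H$ be a subgroup of $G$ and let $0\le L\le m\lambda$. Let $\mathcal P_0$ be a set of primes $p\ge m^{1/40}$ of mass at most $1$. Suppose that for every $g\in H$ there is a set $\mathcal S_g$ of strings over $\mathcal P_0$, with label $g$ and length at most $2m$, such that
$$
|\log\bar s-L|\le7\sqrt m\,\lambda,\qquad\sum_{s\in\mathcal S_g}\frac1{\bar s\,|s|!}\ge W .
$$
Then $D(x)\ge\delta(G/H)^{5/4}\,W\,e^{-O(\eta m)}$.
\end{lemma}

{\bf Proof.}
We may assume that $\delta=\delta(G/H)>0$. Let $t$ run over the integers with
$$
\lambda\le t-L-7\sqrt m\,\lambda\le2\lambda .
$$
There are at least $\lambda/2$ of them, and $xe^{-t}\ge x^{1/m}$ because $\lambda\le\lambda_3$.

To each $s\in\mathcal S_g$ append the strings of Lemma 4 with $T=t-\log\bar s$ and $u=16\sqrt m$. We obtain a set $\mathcal S_{g,t}$ of strings with label $g$, length at most $3m$, and $e^{t-3}\le\bar s\le e^t$. Each of them arises in at most $3m+1$ ways, and only $O(\sqrt m)$ primes were appended. Hence
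\begin{equation}\label{St}
\sum_{s\in\mathcal S_{g,t}}\frac1{|s|!}\ \ge\ e^tWe^{-o(m)}/\lambda .
\end{equation}

Let $\mathcal P$ consist of $\mathcal P_0$ and the primes in $(e^{\lambda/10},e^\lambda)$. Its mass is at most $4$, and its elements are at least $m^{1/40}$. Let $\Omega(n)$ count the prime factors of $n$ in $\mathcal P$, with multiplicity, and put $B=1+1/\eta$. For every $y$,
$$
\sum_{n\le y}B^{4\Omega(n)}\le y\prod_{p\in\mathcal P}(1-B^4/p)^{-1}\le C_\eta y .
$$
Take $y=xe^{-t}$. At least $\delta y/2$ integers $n\le y$ have $f(n)\in H$. So at least $\delta y/4$ of them also satisfy
\begin{equation}\label{Om}
B^{\Omega(n)}\le(4C_\eta/\delta)^{1/4}.
\end{equation}

Consider the triples $(t,n,s)$ with such an $n$ and with $s\in\mathcal S_{-f(n),t}$. Give each the weight $1/|s|!$. By (\ref{St}) the total weight is at least $\delta xWe^{-o(m)}$. Each triple yields an integer $N=n\bar s\le x$ with $f(N)=0$.

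Fix $N$ and the length $k=|s|$. The string $s$ determines $n$ and leaves at most four values of $t$. We have $\Omega(N)=\Omega(n)+k$, so the number of possible strings is at most
$$
k!\binom{\Omega(n)+k}k\le k!\,(1+\eta)^kB^{\Omega(n)}.
$$
By (\ref{Om}), each $N$ receives weight at most $\delta^{-1/4}e^{O(\eta m)}$. This proves the lemma.

\begin{theorem}
There is an absolute constant $C$ such that, for $m\ge m_0(\eta)$ and $2\le|G|\le m$,
$$
\delta(G)\ge\min\Big\{w^me^{-C\eta m},\ \min_{0\ne H\ne G}\delta(G/H)^{5/4}m^{-|H|-\eta m}\Big\}.
$$
\end{theorem}

{\bf Proof.}
We show that for every $f$ either $D(x)\ge w^me^{-O(\eta m)}$, or there is a subgroup $H$ of order $h\ge2$ such that $D(x)\ge\delta(G/H)^{5/4}W$, where
\begin{equation}\label{alt}
W\ge w^he^{-O(\eta m)}\qquad\mbox{or}\qquad W\ge m^{-2h/3-o(m)}.
\end{equation}
This suffices. Both bounds in (\ref{alt}) exceed $m^{-h-\eta m}$, and both are at least $w^me^{-O(\eta m)}$. The latter is used for $H=G$, when $\delta(G/H)=1$.

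Suppose some $p\le\sqrt m$ is impulsive, and let $H=\langle f(p)\rangle$. Every $n\le x/p^h$ with $f(n)\in H$ has a multiple $np^i$, $0\le i<h$, with label zero. This map is at most $h$-to-one, so $D(x)\ge\delta(G/H)/(2hm^{h/2})$, and (\ref{alt}) holds. From now on we assume (a3).

We describe two constructions, (A) and (B), and then treat the three possible values of $\lambda$.
\vspace{2mm}

{\bf (A) Impulses with one label.}
Let $\mathcal A$ be a set of primes with a common label $a\ne0$ and of mass at most $1/2$, and let $\mu\in[\lambda_0,\lambda]$. Suppose that for every $i\le m$ the strings of length $i$ over $\mathcal A$ with $|\log\bar s-i\mu|\le2\sqrt m\,\lambda$ satisfy
\begin{equation}\label{A}
\sum1/\bar s\ge(\epsilon\phi)^ie^{-O(\eta m)}.
\end{equation}
Put $H=\langle a\rangle$. For $g=ia$, $0\le i<h$, append to these strings those of Lemma 5 with $j=h-i$. Lemma 6 applies with $L=h\mu$ and $\mathcal P_0=\mathcal A\cup V_\mu$. It gives the first bound in (\ref{alt}).
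\vspace{2mm}

{\bf (B) Impulses with several labels.}
Suppose each of $d\ge2$ nonzero labels is carried by a set of primes of mass at least $c\epsilon/d^2$, where $c=c(\eta)>0$. Suppose the union of these sets has mass at most $1/2$, and that

(i) $d\ge5$ and all these primes are at most $e^\lambda$, or

(ii) all these primes lie in $V_\lambda$.

Let $H$ be generated by the $d$ labels. By Lemma 1, each $g\in H$ is a sum of $i\le2h/(d+1)$ of them. The corresponding strings have
$$
\sum1/\bar s\ge(c\epsilon/d^2)^i\ge m^{-o(m)},
$$
because $d^{2i}\le e^{2m}$. Put $L=h\lambda/3$ in case (i), and $L=\frac23h\lambda(1+S\epsilon)$ in case (ii). For each string let $j=(L-\log\bar s)/\lambda$. In both cases $j\ge0$ and $i+j\le2h/3+o(m)$. Append the strings of Lemma 5 with this $j$ and with $\mu=\lambda$. Lemma 6 gives the second bound in (\ref{alt}).
\vspace{2mm}

{\bf 1) The case $\lambda=\lambda_2$.}
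The impulsive primes $p\le e^\lambda$ have mass between $32\epsilon$ and $32\epsilon+m^{-1/2}$. Let $b_1\ge b_2\ge\dots$ be the masses of their label classes. Since $\sum d^{-2}<2$, some $d$ has $b_d\ge16\epsilon/d^2$.

If $d\ge5$, apply (B). If $d\le4$, then $b_1\ge\epsilon$. Lemma 2 with $\xi=0$ gives (\ref{A}) for the largest class, and $\mu\in[\lambda_0,\lambda]$ by (a3). So (A) applies.
\vspace{2mm}

{\bf 2) The case $\lambda=\lambda_1$.}
Write $V=V_\lambda$ and take $\tau$ relative to $\lambda$. Let $\mathcal A$ be a class of impulsive primes of $V$ with a common label and of largest mass. Put $c=\eta e^{-S}/8$. If the other impulsive primes of $V$ have mass greater than $c\epsilon$, then for some $d\ge2$ the $d$-th largest class has mass at least $c\epsilon/d^2$, and (B) applies.

Otherwise let $V^-=\{p\in V:\tau\le\kappa\}$. By (\ref{char}),
$$
\frac1\epsilon\sum_{V\setminus\mathcal A}\frac{e^{-\tau}}p\le\phi-\frac\eta2+\frac\eta8,
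\qquad\mbox{while}\qquad
\frac1\epsilon\sum_{V\setminus V^-}\frac{e^{-\tau}}p=e^{-\kappa}-e^{-S}+o(1)\ge\phi-\frac\eta4 .
$$
Hence the sum of $e^{-\tau}/p$ over $\mathcal A\setminus V^-$ is at least the sum over $V^-\setminus\mathcal A$. For $\theta\ge0$ the factor $e^{(\theta+1)\tau}$ is at least $e^{(\theta+1)\kappa}$ on the first set, and at most this value on the second. Therefore
$$
Y(\theta):=\frac1\epsilon\sum_{\mathcal A}\frac{e^{\theta\tau}}p\ \ge\ \frac1\epsilon\sum_{V^-}\frac{e^{\theta\tau}}p,\qquad\theta\ge0 .
$$
In particular $Y(\theta)\ge\frac\kappa3e^{\theta\kappa/2}$, whereas $Y(0)\le3S$. So $Y$ attains its minimum on $[0,\infty)$ at a point $\theta$ bounded in terms of $\eta$. At this point $Y'(\theta)\ge0$, $\theta Y'(\theta)=0$, and
$$
Y(\theta)\ge\int_{-S}^\kappa e^{\theta\tau}d\tau-o(1).
$$

If $\theta\le\eta$, the integral is at least $1/(e\eta)>1$. If $\theta>\eta$, it is at least $(1-e^{-1/\eta})e^{\kappa\theta}/\theta$. The inequality $\theta>\phi^{-1}e^{\kappa\theta}$ has no solution, since $\kappa/\phi=1/e$. Thus $e^{\kappa\theta}/\theta\ge\phi$, and in both cases
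$$
Y(\theta)\ge\phi-2\eta .
$$

Apply Lemma 2 to $\mathcal A$ with $\xi=-\theta/(\epsilon\lambda)$. Then $p^\xi=m^{-\theta}e^{\theta\tau}$, so
$$
Z=m^{-\theta}\epsilon Y(\theta),\qquad
\mu=\lambda\Big(1-\epsilon\frac{Y'(\theta)}{Y(\theta)}\Big)\le\lambda,\qquad
\xi\mu=-\theta\log m .
$$
Also $\mu\ge\lambda_0$ by (a3). The strings of length $i\le m$ from Lemma 2 have
$$
\sum1/\bar s\ge\tfrac34(\epsilon Y(\theta))^i\,m^{-2\theta\sqrt m}.
$$
This is (\ref{A}), and (A) applies.
\vspace{2mm}

{\bf 3) The case $\lambda=\lambda_3$.}
Here no impulses are needed. Let $r$ run over the integers up to $e^{\lambda/20}$ composed of neutral primes. The product of $(1-1/p)^{-1}$ over the impulsive $p<e^\lambda$ is at most $2$, so $\sum1/r\ge\lambda/40$.

Let $s$ run over the strings of Lemma 5 with $i=0$, $j=m$, $\mu=\lambda$, and let $k$ be their length. Then $T=\log(x/(r\bar s))$ lies in $[\lambda,2m^{2/3}\lambda]$. Let $s'$ run over the strings of Lemma 4 for this $T$.

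Each $N=r\,\bar s\,\bar s'$ has label zero and lies in $[e^{-3}x,x]$. So the number of triples $(r,s,s')$ is at least
$$
e^{-3}x\sum\frac1{r\,\bar s\,\bar s'}\ \ge\ x\,k!\,w^me^{-O(\eta m)}.
$$
All primes of $s$ and $s'$ exceed $e^{\lambda/10}$, so $N$ determines $r$. Hence $N$ arises from at most $(k+|s'|)!\le k!\,e^{o(m)}$ triples. This gives $D(x)\ge w^me^{-O(\eta m)}$ and completes the proof.

\begin{theorem}
As $m\to\infty$, uniformly over the abelian groups $G$ of order $m$,
$$
\delta(G)\ge\left(\frac{e^{1-\kappa}+o(1)}{m\log m}\right)^m .
$$
\end{theorem}

{\bf Proof.}
Let $\delta_m$ be the least value of $\delta(G)$ for $|G|=m$. Theorem 3 allows $m$ to exceed $|G|$, so induction on $|G|$ shows that every $\delta_m$ is positive.

We first prove that $\delta_m\ge(Km)^{-1.1m}$ for some $K\ge1$. Take $\eta=1/200$, fix a large absolute $m_1$, and choose $K$ so that the bound holds for $m<m_1$. Let $m\ge m_1$, and assume it for all smaller orders. For $2\le h\le m/2$ we have $11m/(8h)+h\le11m/16+2$. Hence, for every $\eta\le1/200$,
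\begin{equation}\label{quot}
\delta_{m/h}^{5/4}\,m^{-h-\eta m}\ge K^{-m}m^{-3m/4}.
\end{equation}
Since also $w^me^{-C\eta m}\ge m^{-1.1m}$, Theorem 3 completes the induction.

Now let $\eta$ be arbitrarily small. For large $m$ the right-hand side of (\ref{quot}) exceeds $w^m$. So Theorem 3 gives $\delta_m\ge w^me^{-C\eta m}$, as required.

\section{Density of Power Residues}

We can now state the main result.

\begin{theorem}
Let $\kappa e^\kappa=1/e$. Then, as $m\to\infty$,

1) $\displaystyle\gamma_m=\left(\frac{e^{1-\kappa}+o(1)}{m\log m}\right)^m=\rho(m)\,e^{-(\kappa+o(1))m}$;

2) $\displaystyle\gamma_m'=\exp\{-m/e+O(m^{5/6}\log m)\}$.
\end{theorem}

{\bf Proof.}
The lower bounds follow from Lemma 3 and Theorems 4 and 2.
\vspace{2mm}

1). We use two classical facts [7, Chapter III.5]. For fixed $u$, the proportion of $n\le x$ with no prime factor above $x^{1/u}$ tends to $\rho(u)$. Also,
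\begin{equation}\label{dB}
\log\rho(u)=-u(\log u+\log\log u-1+o(1)),\qquad u\to\infty .
\end{equation}

Put $u=m(1+\kappa/\log m)$ and $y=x^{1/u}$. Label the primes $p>y$ by $1\in{\mathbb Z}/m$, and all other primes by $0$. By Lemma 3, for large $x$ there is a prime $\ell$ for which the residues up to $x$ are exactly the integers with label zero. Since $u<2m$, these integers have either no prime factor above $y$ or exactly $m$ of them.

Only $o(x)$ integers up to $x$ are divisible by the square of a prime above $y$. Apart from these, the integers of the second kind number at most
$$
\frac x{m!}\sum_{\substack{p_1\cdots p_m\le x\\ p_i>y}}\frac1{p_1\cdots p_m}.
$$
As $x\to\infty$, the sum tends to the integral of $1/(t_1\cdots t_m)$ over the simplex $t_i\ge1$, $\sum t_i\le u$. This integral is at most $(u-m)^m/m!$. Therefore
$$
\gamma_m\le\rho(u)+\frac{(u-m)^m}{(m!)^2}
=\left(\frac{e^{1-\kappa}+o(1)}{m\log m}\right)^m+\left(\frac{e^2\kappa+o(1)}{m\log m}\right)^m .
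$$
Since $e^2\kappa=e^{1-\kappa}$, this is the required upper bound. The second form of 1) follows from (\ref{dB}).
\vspace{2mm}

2). Take $\beta=m/e$ in (\ref{GS}). For $k\ge1$ we have $\beta^{km}/(km)!\le k^{-km}$. Hence $\gamma_m'\le3e^{-m/e}$, and the proof is complete.
\vspace{2mm}

Since $e^{1-\kappa}=2.0575\ldots$, we obtain the following explicit statement.
\vspace{2mm}

{\bf Corollary.}
Let $m$ be sufficiently large and let $x\ge x_0(m)$. Then for every prime $\ell$ at least
$$
\left(\frac{2.057}{m\log m}\right)^mx
$$
of the integers up to $x$ are $m$-th power residues modulo $\ell$. The number $2.057$ cannot be replaced by $2.058$.

\end{document}
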